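# Anomaly cancellation and Hermiticity single out SU(m/1) among the simple chiral superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the SU(2/1) model of leptons and quarks, three scalar anomalies cancel together with the vector anomaly, and the Lagrangian is Hermitian although the odd matrices are not. We determine all the models with these properties, for every finite dimensional simple Lie superalgebra and every finite dimensional representation. For $sl(m/n)$, $m\neq n$, the four anomalies vanish if and only if the hypercharge satisfies $\mathrm{Tr}\,Y=\mathrm{STr}\,Y^3=0$. No simple superalgebra requires more than two conditions. We then list all the anomaly-free representations whose minimal coupling is Hermitian. Their fermion spectrum can be complex only for $sl(m/1)$, and such models exist for every $m\geq2$. A complex model with fifteen non-invariant states necessarily consists of one lepton triplet and three quark quartets of SU(2/1).

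## 1 Background

Left and right fermions carry different weak charges. A superalgebra graded by chirality can nevertheless hold them in one multiplet. Ne'eman [2] and Fairlie [3] placed the leptons in a triplet of SU(2/1), and the quarks were soon found to fill a quartet [4].

In 2020, Thierry-Mieg [1] coupled a scalar field to these fermions through the odd matrices. He found three anomalous terms in the fermion loops, and showed that they cancel between leptons and quarks, as the Adler-Bell-Jackiw anomaly [5] does in the mechanism of Bouchiat, Iliopoulos and Meyer [6]. A change of variables then made the Lagrangian Hermitian. He asked for a classification of the representations of the simple superalgebras in which all four anomalies vanish.

Parts of the answer are known. Thierry-Mieg and Jarvis [7] showed that the scalar anomalies vanish when the even generators are traceless. They noted that $G(3)$ and $osp(M/2n)$, $M\geq7$, are always anomaly free. For sums of Kac modules of $sl(2/1)$, the vector anomaly is proportional to $\mathrm{Tr}\,Y$ [8, 9], and the same trace obstructs the construction of an ordinary determinant on the supergroup [9]. These results do not cover the vector anomaly of the larger $sl(m/n)$, or of the general atypical representation of $sl(2/1)$. Nor do they say when the Lagrangian is Hermitian.

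We settle both questions. Theorem 1 gives necessary and sufficient conditions for anomaly cancellation in any representation, whether typical, atypical or indecomposable. Theorem 2 lists the anomaly-free Hermitian models. Theorem 3 shows that only $sl(m/1)$ gives a gauge theory which is not vector-like.

The link between the two questions is that an anomaly-free Hermitian model must be a *grade star* representation, a notion due to Scheunert, Nahm and Rittenberg [10]. The irreducible grade star representations were studied for $osp(1/2)$ and $sl(2/1)$ in [10], for $osp(3/2)$ and $D(2,1;\alpha)$ by Van der Jeugt [11], and for $gl(m/1)$ and $osp(2/2n)$ by Gould and Zhang [12]. We claim no novelty for the multiplets of those algebras. We know of no list covering all the simple superalgebras, and we derive one from a single formula for the norms of the states.

The results and their proofs occupy sections 2 to 5. The appendices contain the root systems, the explicit representations, and the treatment of the strange and Cartan superalgebras.

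## 2 Reduction of the four anomalies to two traces

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite dimensional complex simple superalgebra [13], with $\mathfrak g_1\ne0$. Let $V=V_L\oplus V_R$ be a nontrivial finite dimensional graded representation. The chirality $\chi$ equals $+1$ on $V_L$ and $-1$ on $V_R$. We put $\epsilon_{L,R}=(1\pm\chi)/2$ and $\mathrm{STr}(X)=\mathrm{Tr}(\chi X)$. Generators are identified with their matrices, with $a,b,c$ even and $u,v$ odd.

The scalars $\Phi,\overline\Phi$ take values in $\mathfrak g_1$ and couple through

$$\mathcal L=\overline{\psi_L}\,\epsilon_L\Phi\,\psi_R+\overline{\psi_R}\,\epsilon_R\overline\Phi\,\psi_L. \tag{1}$$

According to section 2 of [1], the fermion loops with two scalars and zero, one or two vectors carry the factors

$$\begin{aligned}
\kappa(u,v)&=\mathrm{Tr}(\epsilon_Luv),\\
T_1&=\mathrm{Tr}(\epsilon_Lauv-\epsilon_Ravu),\\
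T_2&=\mathrm{Tr}\big(\{a,b\}(\epsilon_Luv+\epsilon_Rvu)-2\epsilon_Laubv-2\epsilon_Ravbu\big).
\end{aligned}\tag{2}$$

Each factor splits into a supertrace and an ordinary trace. The three ordinary traces are the scalar anomalies. The vector anomaly is $\mathrm{STr}(a\{b,c\})$. We call $V$ *anomaly free* if all four vanish identically. The hypercharge $Y$ is defined in appendix A.

**Theorem 1.** *The representation $V$ is anomaly free if and only if it satisfies the following conditions.*

| Superalgebra | Conditions |
|---|---|
| $sl(m/n)$, $m>n\ge1$, and $W(3)$ | $\mathrm{Tr}\,Y=0$ and $\mathrm{STr}\,Y^3=0$ |
| $osp(2/2n)$, $n\ge2$, and $W(n)$, $n\ge4$ | $\mathrm{Tr}\,Y=0$ |
| $P(n)$, $n\geq2$ | $\mathrm{STr}\,h^3=0$ for $h=\mathrm{diag}(1,\dots,1,-n)\in sl(n+1)$ |
| every other simple superalgebra | none |

**The scalar anomalies.** This part of the proof follows [7]. Using the cyclicity of the trace and $u\epsilon_R=\epsilon_Lu$, we move $v$ to the last position in each term of (2). This gives

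$$T_1=\kappa([a,u],v),\qquad T_2=\kappa\big([a,[b,u]]+[b,[a,u]],\,v\big). \tag{3}$$

The same identities hold with left and right exchanged. Each scalar anomaly therefore has the form $\frac12\mathrm{Tr}(u'v)=\frac14\mathrm{Tr}\{u',v\}$, with $u'$ odd.

By simplicity, the anticommutators span $\mathfrak g_0$. So the three anomalies vanish exactly when all the even matrices are traceless. For reductive $\mathfrak g_0$, this means $\mathrm{Tr}\,Y=0$ if there is a centre, and it is automatic otherwise. Equation (3) also proves that the quartic anomaly is proportional to $\mathrm{Tr}\,Y$, which was checked numerically for the quartets in [1].

**The vector anomaly.** We treat here the basic classical superalgebras, and the others in appendix D. The anomaly is the polarization of an invariant cubic polynomial on $\mathfrak g_0$. It is thus determined by the restriction $C(h)=\mathrm{STr}\,h^3$ to a Cartan subalgebra $\mathfrak h$.

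The graded cyclicity of the supertrace gives

$$[h,u]=0\quad\Longrightarrow\quad\mathrm{STr}(\{u,v\}h^2)=0. \tag{4}$$

Take for $u,v$ the root vectors of opposite isotropic odd roots $\pm\beta$. Then $\{u,v\}$ is the vector $H_\beta$ dual to $\beta$, and

$$\partial_{H_\beta}C=0\quad\text{on the hyperplane }\beta(h)=0. \tag{5}$$

This is the familiar supersymmetry condition on invariant polynomials [15].

For $sl(m/n)$, write $h=\xi+\eta+tY$ with $\xi\in sl(m)$ and $\eta\in sl(n)$. In terms of the power sums $p_k$, Weyl invariance gives

$$C=A\,p_3(\xi)+A'p_3(\eta)+t\,\big(B\,p_2(\xi)+B'p_2(\eta)\big)+Dt^3,\qquad D=\mathrm{STr}\,Y^3. \tag{6}$$

Terms which vanish identically for small $m$ or $n$ are omitted. Suppose that $D=0$, and take $\beta=\varepsilon_1-\delta_1$. The component of $H_\beta=E_{11}+E_{m+1,m+1}$ along $Y$ is $s=1/m-1/n$, and the hyperplane is $t=\eta_1-\xi_1$. Evaluating (5) at $\eta=0$, and then at $\xi=0$, we find

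$$\begin{aligned}
(3A-2B)\,\xi_1^2+(sB-3A/m)\,p_2(\xi)&=0,\\
(3A'+2B')\,\eta_1^2+(sB'-3A'/n)\,p_2(\eta)&=0.
\end{aligned}\tag{7}$$

For $m\ge3$, the polynomials $\xi_1^2$ and $p_2(\xi)$ are independent, so $3A=2B$ and $(s-2/m)B=0$. For $m=2$, the coefficient $A$ is absent and $p_2=2\xi_1^2$, which again gives $(s-2/m)B=0$. Since $s-2/m=-(1/m+1/n)$, we obtain $A=B=0$. The second line gives $A'=B'=0$ in the same way, because $s+2/n\neq0$. Hence $C=0$.

For $psl(n/n)$, only $A$ and $A'$ can occur, and only if $n\ge3$. Evaluating (5) at $\eta=0$, $\xi_1=0$, $p_2(\xi)\ne0$ gives $A=0$. Similarly $A'=0$.

Two other series have cubic invariants of $\mathfrak g_0$. Let $x_i$ and $z_j$ be the orthogonal and symplectic coordinates.

- For $osp(2/2n)$ with $n\ge2$, we have $C=Ax^3+Bx\sum z_j^2$. Condition (5) reads $3(A+B)x^2+B\sum_{j>1}z_j^2=0$.
- For $osp(6/2n)$, we have $C=Ax_1x_2x_3$. Condition (5) reads $Ax_2x_3=0$.

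In both cases $C=0$. ∎

**Values of the two traces.** Both traces add over composition factors. Consider $sl(m/n)$ or $osp(2/2n)$, and let $N=mn$ or $2n$ be the number of odd lowering generators. A Kac module has layers of dimension $d\binom Nj$ and alternating chirality. If $y$ is its mean hypercharge, then

$$\mathrm{Tr}\,Y=2^Nd\,y,\qquad \mathrm{STr}\,e^{tY}=\pm\,d\,e^{ty}\big(2\sinh\tfrac t2\big)^N. \tag{8}$$

Hence $\mathrm{STr}\,Y^3$ equals $\pm6dy$ for $sl(2/1)$, equals $\pm6d$ for $sl(3/1)$, and vanishes in all other cases. The equivalence of the scalar and vector conditions on Kac modules [8, 9] is therefore peculiar to $sl(2/1)$.

The character of an atypical irreducible module is a series $\sum_\mu b_\mu\,\mathrm{ch}K_\mu$ of Kac characters. The integers $b_\mu$ are given in [16], and there are finitely many terms at each hypercharge. Suppose that the top layer of $K_\mu$ has dimension $d_\mu$ and lies $k_\mu$ steps below the highest hypercharge $y_0$. The traces are then the finite sums

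$$\mathrm{Tr}\,Y=\sum_{j=0}^ND_j(y_0-j),\quad \mathrm{STr}\,Y^3=\pm\sum_{j=0}^N(-1)^jD_j(y_0-j)^3,\quad D_j=\sum_\mu b_\mu d_\mu\binom N{j-k_\mu}. \tag{9}$$

## 3 Hermiticity of the chiral minimal coupling

We call $V$ *Hermitian* if it has a positive definite scalar product with the following properties. The spaces $V_L$ and $V_R$ are orthogonal, $\mathfrak g_0$ is spanned by Hermitian matrices, and there is an antilinear bijection $\theta$ of $\mathfrak g_1$ such that

$$(\epsilon_Lu)^\dagger=\epsilon_R\,\theta u. \tag{10}$$

This says that the coupling (1) becomes Hermitian under the reality condition $\overline\Phi=\theta\Phi$. The real fields $H$ and $K$ of [1] correspond to $\overline\Phi{}^4=i(\Phi^5)^*$ and $\overline\Phi{}^5=-i(\Phi^4)^*$, with the same rule for the indices 6 and 7.

**Proposition.** *Let $V$ be anomaly free and Hermitian. Then $\mathfrak g$ is basic classical and the induced scalar metric $\kappa(u,\theta v)$ is positive definite. After a rescaling of the scalar product of $V_R$,*

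$$\theta^2=-1,\qquad u^\dagger=-\chi\,\theta u. \tag{11}$$

*In particular, $V$ is a direct sum of irreducible representations.*

*Proof.* By (10), $\kappa(u,\theta u)$ is the squared Hilbert-Schmidt norm of $\epsilon_Lu$. It is not identically zero, since $V$ is nontrivial. Anomaly cancellation gives $\kappa(u,v)=\frac12\mathrm{STr}(uv)$. The supertrace form of $V$ is thus nonzero, and by simplicity it is nondegenerate. Therefore $\epsilon_Lu\ne0$ for $u\ne0$, and $\kappa(u,\theta v)$ is positive definite.

The algebra $\mathfrak g_0$ is closed under $\dagger$, so it is reductive and acts semisimply on $\mathfrak g_1$. Together with the invariant form, this makes $\mathfrak g$ basic classical [13].

Taking the adjoint of $\epsilon_L[a,u]$ gives $\theta[a,u]=-[a^\dagger,\theta u]$. So $\theta^2$ commutes with $\mathfrak g_0$. Since $\kappa$ is antisymmetric,

$$\kappa(\theta^2u,\theta u)=-\kappa(\theta u,\theta^2u)<0\qquad(u\neq0).$$

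The eigenvalues of $\theta^2$ are therefore real and negative. An eigenspace is a $\mathfrak g_0$-submodule stable under $\theta$, so $\kappa$ does not vanish on it. But no nonzero proper submodule of $\mathfrak g_1$ carries an invariant antisymmetric form (appendix A). Hence $\theta^2$ is a negative scalar.

Multiplying the scalar product of $V_R$ by $r>0$ divides $\theta$ by $r$, so we can arrange $\theta^2=-1$. Then (10) gives $(\epsilon_Ru)^\dagger=-\epsilon_L\theta u$, and (11) follows. By (11), the orthogonal complement of a graded submodule is a submodule. ∎

Equation (11) is the grade star condition of [10]. We now show that it fixes the norms of the states.

Choose a Cartan subalgebra spanned by Hermitian matrices, so that all the weights are real. Exchanging left and right throughout $V$ preserves our hypotheses and reverses the supertrace. We may therefore assume that the supertrace form is a positive multiple of the form $(\,,)$ of appendix A.

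For an odd root $\beta$, normalize a root vector by $(e_\beta,\theta e_\beta)=1$, and put $e_{-\beta}=\theta e_\beta$. Then $\{e_\beta,e_{-\beta}\}=H_\beta$, which by (11) becomes

$$e_\beta e_\beta^\dagger-e_\beta^\dagger e_\beta=\chi H_\beta. \tag{12}$$

If $\beta$ is isotropic, then $e_\beta^2=0$. The two non-negative operators on the left have zero product, so they are the positive and negative parts of $\chi H_\beta$.

By a *state* we mean a nonzero vector $w$ of definite weight $\mu$ and chirality $\chi$. Writing $[t]_+=\max(t,0)$, we have proved

$$\|e_\beta w\|^2=[-\chi\,(\mu,\beta)]_+\,\|w\|^2. \tag{13}$$

Now take two isotropic roots $\beta,\gamma$, and put $A=-\chi(\mu,\beta)$, $B=-\chi(\mu,\gamma)$ and $q=\chi(\beta,\gamma)$. If $e_\beta$ and $e_\gamma$ anticommute, then $e_\gamma e_\beta w$ and $e_\beta e_\gamma w$ have equal norms. Applying (13) twice gives

$$[A]_+\,[q-B]_+=[B]_+\,[q-A]_+. \tag{14}$$

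Three selection rules follow.

**Rule 1.** *If $(\beta,\gamma)=0$ and $e_{\pm\beta}$ anticommute with $e_{\pm\gamma}$, then $(\mu,\beta)(\mu,\gamma)=0$.*

Otherwise we could choose the signs of the roots so that $A>0>B$, which contradicts (14).

**Rule 2.** *If $q>0$ and $\beta+\gamma$ is not a root, then $(\mu,\beta)$ and $(\mu,\gamma)$ are both positive, both negative or both zero. If they differ, both have modulus at least $q$.*

Equation (14) excludes $A>0\ge B$ and $B>0\ge A$, and the same holds for $-\beta,-\gamma$. Suppose that $A,B>0$ and that one of them is less than $q$. Then both are, and (14) reduces to $qA=qB$. The negative case follows by reversing both roots.

**Rule 3.** *If in addition $w$ is a highest weight vector of $\mathfrak g_0$, the smaller of the two moduli is at most $q$.*

We may assume $A,B>0$, so that $e_{-\gamma}w=0$. Name the roots so that $\beta-\gamma$ is not a negative root. Then $e_{-\gamma}e_\beta w=\{e_{-\gamma},e_\beta\}w=0$. By (13), the squared norm of this vector is $A\,[B-q]_+\|w\|^2$. Hence $B\le q$.

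## 4 The Hermitian multiplets

**Theorem 2.** *An anomaly-free representation is Hermitian if and only if, up to a global exchange of left and right, it is a direct sum of trivial singlets and of the following multiplets.*

| Superalgebra | Multiplet | Left states | Right states |
|---|---|---|---|
| $sl(m/n)$, $m>n\ge2$ | $F$, and its dual | $\mathbb C^m$ | $\mathbb C^n$ |
| $sl(m/1)$, $m\ge2$ | $S_k$, $k\ge1$, and its dual | $S^k\mathbb C^m$ | $S^{k-1}\mathbb C^m$ |
| $sl(2/1)$, in addition | $Q_y$, $-1<y<1$ | doublet, $Y=y$ | two singlets, $Y=y\pm1$ |
| $osp(M/2n)$, $M\ge2$ | defining | $\mathbb C^M$ | $\mathbb C^{2n}$ |
| $osp(3/2)$, in addition | octet | $(4,1)$ | $(2,2)$ |
| $osp(1/2n)$ | one for each $k\ge1$ | $S^{k-1}\mathbb C^{2n}$ | $S^k\mathbb C^{2n}$ |
| $D(2,1;k)$, $k=1,2,\dots$ | dimension $4k+2$ | $(k+1,2,1)$ | $(k,1,2)$ |

*No other simple superalgebra has a nontrivial anomaly-free Hermitian representation.*

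In the table, $osp(2/2)$ is counted only as $sl(2/1)$. The left states of a dual multiplet are the duals of the left states.

Appendices B and C show that all these sums are Hermitian. For the converse, consider a nontrivial irreducible summand, which we again call $V$. It obeys (11), and so does its dual (appendix B). It has states of both chiralities, and no state is annihilated by all of $\mathfrak g_1$. We identify it by its highest weight.

**The case $sl(m/n)$ with $n\ge2$, and $psl(n/n)$.** For $psl(2/2)$, each odd root space has dimension two. Rule 1 applies to two orthonormal vectors of the same root space, and gives $(\mu,\beta)=0$. All the weights vanish, which is impossible.

In the other cases, write $\mu=\sum x_i\varepsilon_i-\sum z_j\delta_j$, so that $(\mu,\varepsilon_i-\delta_j)=x_i-z_j$. By rule 1, the nonzero entries of this array lie in a single row or a single column. Hence $\mu=t\varepsilon_i$ or $\mu=t\delta_j$. For $psl(n/n)$, the weight must vanish on the identity matrix, so $t=0$ and there is no solution.

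For $m>n$, the number $t$ is an integer. If $|t|\ge2$, an even root string through $\mu$ contains a weight whose array has two full rows or two full columns. So the nonzero weights are among $\pm\varepsilon_i,\pm\delta_j$, and the highest weight is $\varepsilon_1$, $-\varepsilon_m$, $\delta_1$ or $-\delta_n$.

The two middle candidates are not orthogonal to the simple root $\varepsilon_m-\delta_1$. Lowering by that root would produce $\delta_1-2\varepsilon_m$ or $2\delta_1-\varepsilon_m$, and both violate rule 1. There remain $F$ and its dual, whose chiralities are fixed by (13).

**The case $sl(m/1)$.** Put $\beta_i=\varepsilon_i-\delta$, so that $(\beta_i,\beta_j)=-1$ for $i\ne j$. Take a right state $w$ which is highest for $\mathfrak g_0$. Its coordinates $x_i=(\mu,\beta_i)$ are non-increasing and differ by integers. Rules 2 and 3 apply with $q=1$.

The $x_i$ have a common sign, and by (13) they cannot all vanish. Passing to the dual if necessary, we take them positive. All the $e_{-\beta_i}$ then annihilate $w$, so its weight determines $V$. Rule 3 gives $x_2\le1$.

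If $x_m\ge1$, then $x=(k,1,\dots,1)$ and $V=S_k$. Otherwise rule 2 forces all the $x_i$ to equal some $t$ with $0<t<1$. By (13), $e_{\beta_2}e_{\beta_1}w$ is then a nonzero right state, with coordinates $(t-1,t-1,t-2,\dots,t-2)$. This violates rule 2 unless $m=2$. For $m=2$ we obtain $Q_y$, with $y=1-2t$.

**The case $osp(2/2n)$ with $n\ge2$.** Consider a left state of weight $x\varepsilon+\sum z_j\delta_j$. Rule 2 for the pair $\varepsilon\pm\delta_j$, with $q=2$, gives

$$z_j\ne0\quad\Longrightarrow\quad|x|\ge|z_j|+2\ge3. \tag{15}$$

Take a left state $w$ which is highest for $\mathfrak g_0$. By duality we may assume $x\ge0$. Rule 3 for the pair $\varepsilon-\delta_1,\ \varepsilon-\delta_2$ gives $x+z_2\le1$. By (15) all the $z_j$ vanish, and so $0<x\le1$.

If $x<1$, then by (13) $e_{\delta_2-\varepsilon}e_{\delta_1-\varepsilon}w$ is a nonzero left state. Its weight $(x-2)\varepsilon+\delta_1+\delta_2$ contradicts (15). So $x=1$. By (13) all the $e_{\varepsilon\pm\delta_j}$ annihilate $w$, which is thus the highest vector of the defining representation.

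**The case $osp(1/2n)$.** There are no isotropic roots, so we use (12) directly. For a state $w$ of weight $\sum z_j\delta_j$ annihilated by $e_{\delta_j}$, it gives

$$\|e_{-\delta_j}w\|^2=-\chi z_j\|w\|^2.$$

The highest vector $w$ has $z_1>0$, so it is a right state. If $z_2>0$, then $e_{-\delta_2}w$ is a nonzero left state with the same $z_1$. It is annihilated by $e_{\delta_1}$, because $\{e_{\delta_1},e_{-\delta_2}\}$ is a raising operator. The formula would then give a negative norm. So the highest weight is $k\delta_1$.

**The cases $osp(M/2n)$ with $M\ge3$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.** Here $\mathfrak g_0=\mathfrak g'\oplus sp(2n)$ and $\mathfrak g_1=U\otimes\mathbb C^{2n}$, as in appendix A. The nonzero weights $\nu$ of $U$ have length one. Let $\nu_0$ be the highest.

Suppose that a left state has weight $\mu'+\sum z_j\delta_j$ with some $z_j\ne0$. As in (15), rule 2 for the pair $\nu_0\pm\delta_j$ gives $|(\mu',\nu_0)|\ge3$. This must hold for every weight of the $\mathfrak g'$-module generated by the state. But such a module always has a zero or minuscule weight, for which $|(\mu',\nu_0)|\le1$.

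Therefore $sp(2n)$ acts trivially on $V_L$, and the weights of $V_R=\mathfrak g_1V_L$ have the form $\mu'\pm\delta_j$. Order the weights so that $\delta_1$ dominates. The highest vector $w$ of $V$ is then a right state of weight $\delta_1+\mu'$, with $\mu'$ dominant.

The odd generators which annihilate $w$ form a space stable under the even raising operators. This space cannot contain the lowest vector $e_{-\delta_1-\nu_0}$, or it would be all of $\mathfrak g_1$. By (13),

$$(\mu',\nu_0)<1. \tag{16}$$

Next, let $\nu\ne\pm\nu_0$ be a nonzero weight of $U$. Rules 2 and 3 apply to the pair $\delta_1-\nu_0,\ \delta_1-\nu$, with $q=1-(\nu_0,\nu)$. They give $1+(\mu',\nu)\le1-(\nu_0,\nu)$. The same inequality holds for $-\nu$, so

$$(\mu'+\nu_0,\nu)=0\qquad\text{for every weight }\nu\ne\pm\nu_0\text{ of }U. \tag{17}$$

We now go through the four possibilities.

- For $F(4)$ and $G(3)$, the weights in (17) span the weight space of $\mathfrak g'$. Since $\mu'+\nu_0\neq0$, there is no solution.
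- For $M\ge4$, equation (17) makes $\mu'$ an integer multiple of $\varepsilon_1$. Then (16) gives $\mu'=0$, the defining representation.
- For $M=3$, inequality (16) allows $\mu'=0$ or $\mu'=\varepsilon/2$. In the second case, $e_{\varepsilon-\delta_1}w$ is a nonzero left state of weight $3\varepsilon/2$. If $n\ge2$, rule 3 for the pair $\varepsilon+\delta_1,\ \varepsilon+\delta_2$ limits the $so(3)$ spin of the left states to 1. So $n=1$, and $V$ is the octet.
- For $D(2,1;\alpha)$, write $\mu'=a_1\varepsilon_1+a_2\varepsilon_2$ with $a_i\in\mathbb N$. Inequality (16) reads $\sigma_1a_1+\sigma_2a_2<\sigma_1+\sigma_2$, so one label vanishes, say $a_2$. Then (17) gives $\sigma_2/\sigma_1=a_1+1$, which is the integer $k$ of the table. ∎

## 5 The models with a complex spectrum

The spectrum is *complex* if the representation $V_L\oplus V_R^*$ of $\mathfrak g_0$, which lists all the left-handed fields, is not equivalent to its dual. This is the case in the standard model.

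On $S_k$, the left states have $Y=-k/(m-1)$ and the right states have $Y=-(k+m-1)/(m-1)$. Put $\ell_k=\binom{m+k-1}{m}$. Since

$$k\dim S^k\mathbb C^m=(k+m-1)\dim S^{k-1}\mathbb C^m=m\ell_k,$$

we find

$$\mathrm{Tr}_{S_k}Y=-\frac{2m\,\ell_k}{m-1},\qquad\mathrm{STr}_{S_k}Y^3=\frac{m(2k+m-1)\,\ell_k}{(m-1)^2}. \tag{18}$$

The dual has the opposite values. On $Q_y$, the two traces are $4y$ and $-6y$.

The two conditions of theorem 1 are thus independent even for $sl(2/1)$. The sum $S_2\oplus3S_1^*$ has only a vector anomaly, while $S_2\oplus5S_1^*$ has only scalar anomalies.

Let $n_k$ be the multiplicity of $S_k$ minus that of its dual, and let $y_i$ be the labels of the quartets.

**Theorem 3.** *An anomaly-free Hermitian model can have a complex spectrum only if $\mathfrak g=sl(m/1)$. The anomaly-free Hermitian models of $sl(m/1)$ are exactly the sums of theorem 2 which satisfy*

$$\sum_kn_k\ell_k=0,\qquad\sum_kk\,n_k\ell_k=0\qquad\qquad(m\ge3), \tag{19}$$

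$$\sum_iy_i=\sum_k\frac{k(k+1)}2\,n_k,\qquad\sum_k(k^3-k)\,n_k=0\qquad(m=2). \tag{20}$$

*The spectrum is complex if and only if some $n_k$ is nonzero, or the collection of the $y_i$ is not symmetric under $y\to-y$.*

*Proof.* In the last four rows of the table, $V_L$ and $V_R$ are self-dual. In the first row, $\mathrm{Tr}_FY\ne0$, so $F$ and its dual must occur equally often. None of these spectra is complex.

Equations (19) and (20) follow from (18) and theorem 1.

For $sl(m/1)$, the hypercharges show that no $\mathfrak g_0$-multiplet occurs with both chiralities among the entries of the table and their duals. So the spectrum is self-dual exactly when $V_L$ is. The entries are distinguished by their left states, which gives the last assertion. ∎

Complex solutions exist for every $m\ge2$. One of them is

$$(n_1,n_2,n_3)=\Big(\tfrac12(m+1)(m+2),\ -(m+2),\ 1\Big). \tag{21}$$

As a check of theorem 1, take $m=3$. The $su(3)^3$ anomalies of the representations $3$, $6$ and $10$ are 1, 7 and 27. Those of $S_1,S_2,S_3$ are therefore 1, 6 and 20, and indeed $10\cdot1-5\cdot6+20=0$.

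These solutions are large, and the small models all belong to SU(2/1). In counting states, we leave out the trivial singlets.

**Corollary.** *Consider an anomaly-free Hermitian model with a complex spectrum and fewer than 27 states. Then $\mathfrak g=sl(2/1)$, and apart from pairs $S_k\oplus S_k^*$ the model contains only triplets and quartets. If it has exactly 15 states, then up to duality and the exchange of left and right,*

$$V=S_1\oplus Q_{y_1}\oplus Q_{y_2}\oplus Q_{y_3},\qquad y_1+y_2+y_3=1,\qquad|y_i|<1. \tag{22}$$

*Proof.* A nonzero solution of (19) involves at least three values of $k$. It therefore has at least $4+9+16=29$ states. So $m=2$.

Suppose that $n_k\ne0$ for some $k\ge2$, and let $K$ be the largest such $k$. By (20), $K\ge3$ and $\sum_{k<K}|n_k|(k^3-k)\ge K^3-K$. The ratio of $k^3-k$ to $\dim S_k=2k+1$ increases with $k$. The number of states is therefore at least

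$$2K+1+(2K-1)\frac{K+1}{K-2}=4K+6+\frac9{K-2}>26.$$

Hence $n_k=0$ for all $k\ge2$.

With 15 states, a pair $S_k\oplus S_k^*$ with $k\geq2$ would leave 5 states or 1, which triplets and quartets cannot fill. Five triplets would give an odd $n_1$, contrary to (20). There remain one triplet and three quartets, and (20) gives (22). ∎

If the three quartets are identical, as a colour symmetry requires, then $y_i=1/3$. This is one family of the standard model.

## 6 Generation mixing

Indecomposable representations have been proposed to describe the mixing of generations and the right neutrino [1, 17, 18]. The conditions of theorem 1 depend only on the composition factors, so such mixing never creates an anomaly.

However, the proposition of section 3 shows that an anomaly-free Hermitian model is completely reducible. An anomaly-free family which contains a non-split extension therefore cannot satisfy (10), for any positive scalar product and any $\theta$. This holds even when $Y$ is diagonal, as in the indecomposable lepton quartet. To use these representations, one must modify the coupling (1), for example by adding its Hermitian conjugate as in [17].

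## 7 Limitations

The anomalies considered here are the four one-loop conditions of [1]. We have not studied their stability at higher orders, the quartic scalar potential, or global anomalies.

The superalgebra is assumed to be simple, and colour enters only as a multiplicity. The conditions do not select the number 15: one triplet and two quartets with $y_1+y_2=1$ also form a complex model.

Without Hermiticity, theorem 1 and equation (9) give a finite test on the composition factors, not a parametrization of all the solutions. The explicit list concerns the Hermitian models.

## 8 Discussion

The SU(2/1) model was first suggested by the observed quantum numbers [2–4]. The cancellation of its anomalies and the Hermiticity of its Lagrangian were found much later [1]. We have taken these two properties as hypotheses and recovered the superalgebra.

Anomaly cancellation alone is a weak constraint. It consists of at most two linear equations, and for most simple superalgebras it is automatic. Its role in the argument is to turn the scalar metric into the antisymmetric supertrace form. A Hermitian coupling then has $\theta^2=-1$, and the norm of each isotropic odd transition is fixed by the weights through (13).

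These norms are mutually consistent only for the multiplets of theorem 2. Among them, only those of $sl(m/1)$ can build a complex spectrum, and only the quartets of $sl(2/1)$ have a continuous parameter. The allowed interval $|y|<1$ means that the two electric charges $(y\pm1)/2$ of a quartet have opposite signs, as they do for the up and down quarks.

## Appendix A. Roots and hypercharges

The following facts are standard [13]. The vector $H_\beta$ is defined by $\mu(H_\beta)=(\mu,\beta)$.

For $sl(m/n)$ and $osp(M/2n)$, we take $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$, $(\delta_i,\delta_j)=-\delta_{ij}$ and $(\varepsilon_i,\delta_j)=0$. The odd roots of $sl(m/n)$ are $\pm(\varepsilon_i-\delta_j)$, and its weights are taken modulo $\sum\varepsilon_i-\sum\delta_j$. The odd roots of $osp(M/2n)$ are $\pm\varepsilon_i\pm\delta_j$, together with $\pm\delta_j$ when $M$ is odd.

In the defining representation of $sl(m/n)$,

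$$Y=\frac1{n-m}\,\mathrm{diag}(n,\dots,n\,/\,m,\dots,m).$$

For the leptons this is $\mathrm{diag}(-1,-1/-2)$. For $osp(2/2n)$, $Y$ generates $so(2)$. In both cases it has eigenvalues $\pm1$ on $\mathfrak g_1$. For $W(n)$, it is the Euler vector field $\sum\xi_i\partial_i$.

In the last case of section 4, the pair $(\mathfrak g',U)$ is:

- $(so(M),\mathbb C^M)$ for $osp(M/2n)$;
- $(so(7),8)$ for $F(4)$;
- $(G_2,7)$ for $G(3)$;
- $(sl(2)\oplus sl(2),(2,2))$ for $D(2,1;\alpha)$.

The last three have $n=1$. The isotropic roots are $\nu\pm\delta_j$, normalized by $(\nu,\nu)=-(\delta_j,\delta_j)=1$.

For $D(2,1;\alpha)$, the fundamental weights of the three $sl(2)$ factors have nonzero squares with zero sum. In section 3 these squares are real, since the form is a supertrace of Hermitian matrices. We call $sp(2)$ the factor whose sign differs from the other two. Then $\sigma_i=(\varepsilon_i,\varepsilon_i)>0$, $\sigma_1+\sigma_2=1$ and $\alpha=\sigma_2/\sigma_1$.

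The module $\mathfrak g_1$ is irreducible, except for $sl(m/n)$, $psl(n/n)$ and $osp(2/2n)$, where it has two irreducible components. These are not self-dual, except for $psl(2/2)$, where they are orthogonal. In no case does a component carry an invariant antisymmetric form.

## Appendix B. The $sl(m/n)$ multiplets

Let $u_{ij}=E_{i,m+j}$ and $v_{ij}=E_{m+j,i}$. Define $\theta u_{ij}=v_{ij}$ and $\theta v_{ij}=-u_{ij}$. Then (11) amounts to $u_{ij}^\dagger=-\chi v_{ij}$. This holds on $F$.

It also holds on $S_k$, realized as the states of total number $k$ of $m$ bosonic oscillators $b_i$ and one fermionic oscillator $f$. Here $u_i=b_i^\dagger f$ and $v_i=f^\dagger b_i$, and the left states are those with $f^\dagger f=0$.

The quartet $Q_y$ [1, 10] has an orthonormal basis consisting of a left doublet $q_1,q_2$ and two right singlets $r_\pm$. Put $c_\pm=\sqrt{(1\pm y)/2}$, and let $\omega_{ij}$ be the antisymmetric symbol. The nonzero odd matrix elements are

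$$u_ir_-=c_-q_i,\qquad u_iq_j=c_+\omega_{ij}r_+,\qquad v_iq_j=c_-\delta_{ij}r_-,\qquad v_ir_+=-c_+\sum_j\omega_{ij}q_j.$$

For $-1<y<1$ both $c_\pm$ are real, and again $u_i^\dagger=-\chi v_i$.

Finally, for any superalgebra, the dual representation is given by $a\mapsto-a^T$ and $u\mapsto\chi u^T$, with the same $\chi$. If (11) holds, then

$$(\chi u^T)^\dagger=-(\theta u)^T=-\chi\,\big(\chi(\theta u)^T\big).$$

So the dual satisfies (11) with the same $\theta$. All the multiplets of this appendix share one $\theta$, and their sums are Hermitian.

## Appendix C. The orthosymplectic and $D(2,1;k)$ multiplets

We first construct the multiplets other than the defining ones.

Those of $osp(1/2n)$ are the restrictions of the modules $S_k$ of $sl(2n/1)$, with left and right exchanged.

The weight $\delta+\varepsilon/2$ of $osp(3/2)$ is typical. Kac's character formula [14] gives

$$\mathrm{ch}=(e^\delta+e^{-\delta}+e^\varepsilon+e^{-\varepsilon})(e^{\varepsilon/2}+e^{-\varepsilon/2}),$$

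which is the character of $(2,2)\oplus(4,1)$.

For $D(2,1;k)$, let $A,B,C$ be three symplectic planes, with $\mathfrak g_1=A\otimes B\otimes C$. For $a\in A$, let $\partial_a$ be the derivation of the symmetric algebra with $\partial_a(a')=\langle a,a'\rangle$. Put $J_{aa'}=\frac12(a\partial_{a'}+a'\partial_a)$. In degree $d$, we have $a\partial_{a'}=J_{aa'}-\frac d2\langle a,a'\rangle$. We use the same notation for $B$ and $C$.

Let $u=a\otimes b\otimes c$ act as $ab\,\partial_c$ on $V_R=S^{k-1}A\otimes C$, and as $c\,\partial_a\partial_b$ on $V_L=S^kA\otimes B$. Substituting the preceding identity gives, on both spaces,

$$\{u,u'\}=-\langle b,b'\rangle\langle c,c'\rangle J_{aa'}-k\,\langle a,a'\rangle\langle c,c'\rangle J_{bb'}+(k+1)\langle a,a'\rangle\langle b,b'\rangle J_{cc'}.$$

This is the bracket of $D(2,1;k)$.

We now check Hermiticity. Give each multiplet a scalar product invariant under a fixed compact form of $\mathfrak g_0$. In the defining representations, $\epsilon_L\mathfrak g_1$ and $\epsilon_R\mathfrak g_1$ fill the two off-diagonal blocks, so (10) defines $\theta$. In the other cases, the irreducible self-dual module $\mathfrak g_1$ occurs exactly once in $\mathrm{Hom}(V_L,V_R)$. Its two copies $(\epsilon_L\mathfrak g_1)^\dagger$ and $\epsilon_R\mathfrak g_1$ must coincide, and (10) again defines $\theta$.

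Only $osp(1/2n)$ and $osp(3/2)$ have several multiplets, and we must check that these share the same $\theta$. Each multiplet is anomaly free by theorem 1, so it can be normalized to satisfy (11). By Schur's lemma, the resulting maps $\theta$ differ by scalars. Equation (11) implies $\{\theta u,\theta v\}=-\{u,v\}^\dagger$, so these scalars are $\pm1$.

The sign is fixed by $\mathrm{STr}(u\,\theta u)>0$. In every multiplet, $sp(2n)$ has a larger Dynkin index on $V_R$ than on $V_L$. The supertrace forms are therefore positive multiples of each other, and the signs agree.

## Appendix D. The strange and Cartan superalgebras

We complete the proof of theorem 1, using the descriptions in [13].

For $P(n)$ and $Q(n)$, the even part is $sl(n+1)$. There is no scalar anomaly, and $C$ is a multiple of $\mathrm{tr}\,h^3$. This gives the stated condition for $P(n)$, which fails in its defining representation. For $Q(n)$, the odd diagonal generators commute with $\mathfrak h$, and their anticommutators span it. So $C=0$ by (4).

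The remaining algebras are $W(n)$ with $n\ge3$, $S(n)$ with $n\ge4$, $\widetilde S(n)$ with $n\geq4$ even, and $H(n)$ with $n\ge5$. Their even part is $\mathfrak r\ltimes\mathfrak n$, where $\mathfrak r$ is respectively $gl(n)$, $sl(n)$, $sl(n)$ and $so(n)$. The ideal $\mathfrak n$ is nilpotent and satisfies $[\mathfrak r,\mathfrak n]=\mathfrak n$, so it acts as zero on every irreducible finite dimensional $\mathfrak g_0$-module.

Traces of products of even matrices therefore depend only on $\mathfrak r$. In particular, the only scalar condition is $\mathrm{Tr}\,Y=0$ for $W(n)$.

For $W(n)$ and $S(n)$, take $h=\sum h_i\xi_i\partial_i$ in $\mathfrak h$ with $h_1=0$. Then $h=\{\partial_1,\xi_1h\}$ and $[h,\partial_1]=0$, so $C(h)=0$ by (4). The same argument applies to $\widetilde S(n)$, with $\partial_1$ replaced by $(1+\xi_1\cdots\xi_n)\partial_1$.

Thus $C$ is divisible by $h_1\cdots h_n$, and it vanishes for $n\ge4$. For $W(3)$ it is a multiple of $h_1h_2h_3$, and it vanishes exactly when $\mathrm{STr}\,Y^3=0$.

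For $H(n)$, a cubic invariant exists only if $n=6$. The generators are then Grassmann polynomials in $\xi_i,\eta_i$, $i=1,2,3$, taken modulo constants. With $H_i=\xi_i\eta_i$, the anomaly is proportional to $\mathrm{STr}(H_1H_2H_3)$.

Take the odd generators $u=\xi_1$, $v=\eta_1\xi_2\eta_2$, $u'=\eta_1$ and $v'=\xi_1\xi_3\eta_3$. Up to nonzero factors, $\{u,v\}=H_2$, $\{u',v'\}=H_3$ and $[H_1,u]=u$. Since $u$ commutes with $H_3$,

$$\mathrm{STr}(H_1H_2H_3)\ \propto\ \mathrm{STr}([H_1,u]\,v\,H_3)\ \propto\ \mathrm{STr}(uv\,\{u',v'\}).$$

The last supertrace vanishes, because $u'$ anticommutes with both $u$ and $v$. ∎
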